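\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oq}{\overline{q}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}

\title[Characterizing semi-abelian varieties]{A short proof of the effective characterization of semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
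Baudin and Tirabassi characterized complex semi-abelian varieties by their first two logarithmic plurigenera, assuming either maximal Albanese dimension or large irregularity. We give short proofs of their theorems, in the same generality. A residue computation shows that the branch divisor of the Albanese morphism is invariant under the torus. We then replace the torus by an abelian variety to reach the projective case, and use a Weierstrass function to show that no divisor is missing from the image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Chen and Hacon \cite{CH}, the equalities $P_1(X)=P_2(X)=1$ and $q(X)=\dim X$ single out abelian varieties, up to birational equivalence, among smooth projective complex varieties (see \cite{Par} for another proof). Baudin and Tirabassi \cite{BT} recently found quasi-projective versions of this statement in all dimensions. The purpose of this note is to prove their theorems more simply.

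Write a smooth complex variety as $V=X\setminus D$, with $X$ smooth and projective and $D$ a simple normal crossing (snc) divisor. The relevant invariants are:
\begin{itemize}
\item the logarithmic irregularity $\oq(V):=h^0(X,\Omega^1_X(\log D))$;
\item the logarithmic plurigenera $\oP_m(V):=h^0(X,\omega_X(D)^{\otimes m})$, for $m\geq 1$.
\end{itemize}
Let $a_V\colon V\to\Alb(V)$ be the Albanese morphism, that is, the universal morphism to a semi-abelian variety. If it is generically finite onto its image, $V$ is said to have \emph{maximal Albanese dimension}.

Kawamata \cite{Kaw} proved that $a_V$ is birational when $\oq(V)=\dim V$ and the logarithmic Kodaira dimension is zero. Mendes Lopes, Pardini and Tirabassi, in a note with an addendum written with Fujino \cite{MPT1}, showed that $a_V$ is then an isomorphism over the complement of a subset of codimension at least $2$. For surfaces, the hypothesis on the Kodaira dimension can be replaced by $\oP_1=\oP_2=\oP_3=1$, but not by $\oP_1=\oP_2=1$ \cite{MPT2}. The central result of \cite{BT} is that the second plurigenus does suffice for varieties of maximal Albanese dimension.

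\begin{theorem}[\cite{BT}]\label{thmA}
If a smooth complex variety $V$ has maximal Albanese dimension and $\oP_2(V)=1$, then $a_V$ is an isomorphism over the complement of a closed subset of $\Alb(V)$ of codimension at least $2$.
\end{theorem}

For affine varieties, this becomes a characterization up to isomorphism.

\begin{theorem}[\cite{BT}]\label{thmB}
Let $V$ be a smooth affine complex variety of dimension $n$ and of maximal Albanese dimension. Then $\oP_2(V)=1$ if and only if $V\cong\bG_m^n$.
\end{theorem}

Maximal Albanese dimension can also be traded for a bound on the irregularity of $X$.

\begin{theorem}[\cite{BT}]\label{thmC}
Let $V$ be a smooth complex variety of dimension $n$, with a smooth compactification $X$. If $\oq(V)=n$, $q(X)\geq n-1$ and $\oP_1(V)=\oP_2(V)=1$, then the conclusion of Theorem~\ref{thmA} holds.
\end{theorem}

In \cite{BT}, Theorem~\ref{thmA} is proved by induction on the dimension of the torus part $T$ of $\Alb(V)$, starting from the Chen--Hacon theorem. A result on higher direct images, obtained there with mixed Hodge modules, is used to control the ramification. The cover is then shown to be Galois, its branch divisor is identified with the pullback of a principal polarization by Fourier--Mukai methods, and the first homology of the complement of such a polarization is computed. For Theorem~\ref{thmC}, a separate argument with several cases shows that the Albanese morphism of $X$ has connected fibers.

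None of these steps is needed here, and no result of \cite{BT} is used. Like that paper, we take as known the projective theorem of Chen and Hacon and the standard vanishing and generic vanishing theorems. They are stated in Section~\ref{sec:background}.

Section~\ref{sec:mad} proves Theorems~\ref{thmA} and~\ref{thmB}, in three steps.
\begin{enumerate}
\item Every divisor of $\Alb(V)$ over which $a_V$ ramifies or fails to be proper is $T$-invariant. This comes from contracting the invariant volume form with the vector fields of $T$ (Proposition~\ref{prop:invariant}).
\item After an isogeny, the cover is therefore pulled back from the compact part. This lets us exchange $T$ for an abelian variety. The result is a projective variety with $P_2=1$, and one application of the Chen--Hacon theorem shows that $a_V$ is birational (Proposition~\ref{prop:birational}).
\item If $a_V$ missed a divisor, the second logarithmic derivative of its theta function would give a second logarithmic bicanonical form (Proposition~\ref{prop:wp}).
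\end{enumerate}

Section~\ref{sec:largeq} proves Theorem~\ref{thmC}. We show that if $\oP_1(V)=\oP_2(V)=1$ and $\oq(V)>q(X)$, then $\dim a_V(V)>q(X)$. In \cite{BT} this bound is obtained assuming that $X\to\Alb(X)$ has connected fibers. Working on the Stein factorization removes that assumption, and with it the need for their fiber space theorem.

\subsection{Acknowledgements}
Several ideas below are borrowed. Studying a ramification divisor through its adjunction sequence goes back to Kawamata and Viehweg \cite{KV}, and is the method of \cite{MPT2} and \cite{BT}. The conclusion of Proposition~\ref{prop:invariant} is also reached in \cite[Section 3]{BT}. From there I take the device of discarding part of the boundary, so that generic vanishing kills an $H^1$. The splitting after an isogeny is in the spirit of Kawamata's structure theorem \cite[Theorem 27]{Kaw}, and the diagonal quotient that follows it is the familiar construction behind bielliptic surfaces. Lemma~\ref{lem:dominant} is classical, and Lemma~\ref{lem:top} is an argument of Ein and Lazarsfeld \cite{EL}, used in logarithmic form in \cite{MPT2, BT}. The reduction to a curve in Proposition~\ref{prop:onto} follows \cite[Section 4]{BT}. To my knowledge, the new points are the direct residue argument, the reduction to a projective variety, the use of the Weierstrass function, and the removal of the connectedness assumption.

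\subsection{Notations}
\begin{itemize}
\item Varieties are irreducible and quasi-projective over $\bC$.
\item A \emph{good compactification} of a smooth variety $V$ is a pair $(X,D)$ as above. Sections of $\Omega_X^p(\log D)$ and of $\omega_X(D)^{\otimes m}$ are called \emph{logarithmic} forms on $V$.
\item For a differential form $\theta$ and a subvariety $F$, we write $\theta|_F$ for the pullback of $\theta$ to the smooth locus of $F$. Contraction with a vector field $v$ is denoted by $\iota_v$.
\end{itemize}

\section{Background and preliminary results}\label{sec:background}

\subsection{Logarithmic forms and Albanese maps}\label{sec:setup}
We use the basic properties of logarithmic forms freely (see \cite[Chapter 11]{Iit2}). They do not depend on the good compactification, and they are preserved by pullback. The numbers $\oP_m$ are invariant under proper birational morphisms, and do not decrease on passing to an open subset. A pluricanonical form is logarithmic as soon as its pullback to a finite \'etale cover is, because $\dlog(z^e)=e\,\dlog z$.

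Let $V$ be a smooth variety with good compactification $(X,D)$, and set $G:=\Alb(V)$ and $A:=\Alb(X)$. By the construction of $G$ (see \cite{Iit1, Fuj2}), there is an exact sequence
\[
0\to T=\bG_m^r\to G\to A\to 0,
\]
pullback by $a_V$ identifies invariant $1$-forms on $G$ with logarithmic $1$-forms on $V$, and $\pi_1(V)\to\pi_1(G)$ is surjective.

The $T$-torsor $G\to A$ is Zariski locally trivial. We write $t_1,\dots,t_r$ for the fiber coordinates in a local trivialization. The vector fields $v_i:=t_i\,\partial/\partial t_i$ are globally defined and invariant. If $\sigma_A$ is an invariant volume form on $A$, then
\begin{equation}\label{eq:volume}
\sigma_G:=\sigma_A\wedge\dlog t_1\wedge\dots\wedge\dlog t_r
\end{equation}
is an invariant volume form on $G$.

Let $\pi\colon Z\to A$ be the associated $(\bP^1)^r$-bundle. It is a good compactification of $G$, with boundary $\Delta=\sum_i(\Delta_i^0+\Delta_i^\infty)$, where $\Delta_i^0=\{t_i=0\}$ and $\Delta_i^\infty=\{t_i=\infty\}$. After blowing up $X$ along the boundary, $a_V$ extends to a morphism $g\colon X\to Z$ with $g^{-1}(\Delta)\subseteq D$, and $a:=\pi\circ g$ is the Albanese morphism of $X$. We keep this notation throughout.

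\begin{lemma}\label{lem:dominant}
Let $V$ be a smooth variety of dimension $n$ and of maximal Albanese dimension, with $\oP_2(V)\leq 1$. Then $\oP_1(V)=\oP_2(V)=1$ and $\oq(V)=n$.
\end{lemma}

\begin{proof}
There are logarithmic $1$-forms $\eta_1,\dots,\eta_n$ with $\sigma:=\eta_1\wedge\dots\wedge\eta_n\neq0$. Multiplying by $\sigma$ gives $1\leq\oP_1(V)\leq\oP_2(V)\leq 1$. Any logarithmic $1$-form can be written as $\eta=\sum_i\varphi_i\eta_i$ with $\varphi_i\in\bC(V)$. Substituting $\eta$ for $\eta_i$ in $\sigma$ shows that $\varphi_i\sigma$ is logarithmic, so each $\varphi_i$ is constant.
\end{proof}

\begin{thm}[Chen--Hacon {\cite{CH}}]\label{thm:CH}
A smooth projective variety $W$ with $P_1(W)=P_2(W)=1$ and $q(W)=\dim W$ is birational to an abelian variety.
\end{thm}

\subsection{Vanishing and generic vanishing}
Theorem~\ref{thmA} needs only the first item of each of the next two statements.

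\begin{thm}\label{thm:vanishing}
Let $h\colon X\to Y$ be a surjective morphism of projective varieties, with $X$ smooth, and let $H$ be a reduced snc divisor on $X$.
\begin{enumerate}
\item\label{KV} If $H$ is the support of an effective divisor $M$ that is $h$-nef and $h$-big, then $R^jh_*\omega_X(H)=0$ for $j>0$.
\item\label{AF} If $Y$ is a smooth curve and $H$ contains a fiber $h^{-1}(y)$, then $H^1(Y,h_*\omega_X(H))=0$.
\end{enumerate}
\end{thm}

Indeed, let $\varepsilon>0$ be a small rational number. Item \eqref{KV} is relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM}, since $H=\lceil\varepsilon M\rceil$. Item \eqref{AF} is the Ambro--Fujino vanishing theorem \cite[Theorem 6.3(ii)]{Fuj1}, applied to the boundary $H-\varepsilon h^*y$ and the ample $\bQ$-divisor $\varepsilon y$.

\begin{thm}\label{thm:GV}
Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety of dimension $q$, and let $H$ be a reduced snc divisor on $X$. Set
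\[
S^i:=\{\alpha\in\Pic^0(A)\mid H^i(A,a_*\omega_X(H)\otimes\alpha)\neq0\}.
\]
\begin{enumerate}
\item\label{GV1} We have $S^1\subseteq S^0$.
\item\label{GV2} The set $S^0$ is a finite union of translates of abelian subvarieties, and its isolated points belong to $S^q$.
\end{enumerate}
\end{thm}

The sheaf $a_*\omega_X(H)$ is a GV-sheaf by \cite[Variant 5.5]{PS}. The inclusion and the assertion on isolated points hold for all GV-sheaves \cite[Propositions 3.14 and 3.15]{PP} (see also \cite{Hac}). The structure of $S^0$ is given by \cite[Theorem 1.3]{Shi}.

\section{Varieties of maximal Albanese dimension}\label{sec:mad}

In this section, $V$ is a smooth variety of dimension $n$ and of maximal Albanese dimension, with $\oP_2(V)=1$. By Lemma~\ref{lem:dominant}, the morphism $g\colon X\to Z$ is surjective and generically finite. Set $\sigma:=g^*\sigma_G$, and let $R$ be its divisor of zeros as a section of $\omega_X(D)$. Since $R\sim K_X+D$, the hypothesis reads
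\begin{equation}\label{eq:one}
H^0(X,\omega_X(D+R))=\bC\,\sigma.
\end{equation}
To an invariant vector field $v$ on $G$ we attach the logarithmic $(n-1)$-form
\[
\theta_v:=g^*(\iota_v\sigma_G).
\]

\begin{lemma}\label{lem:residue}
Let $F\subset X$ be a prime divisor with $g(F)\not\subseteq\Delta$, and let $z$ be a local equation of $F$. Then $\dlog z\wedge\theta_v$ has no pole along $F$ if and only if $F$ is $g$-exceptional or $v$ is tangent to $g(F)$.
\end{lemma}

\begin{proof}
The form $\theta_v$ is holomorphic at a general point of $F$. Hence $\dlog z\wedge\theta_v$ has at most a simple pole there, with residue $\theta_v|_F$. This residue is the pullback of $(\iota_v\sigma_G)|_{g(F)}$, so it is zero if $\dim g(F)<n-1$. Otherwise $F\to g(F)$ is generically \'etale, and the residue is zero exactly when $v$ is tangent to $g(F)$.
\end{proof}

The first step locates the components of $R$.

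\begin{proposition}\label{prop:invariant}
Let $\Gamma$ be a component of $R$ such that $g(\Gamma)$ is a divisor not contained in $\Delta$. Then $g(\Gamma)=\pi^{-1}(B)$ for a prime divisor $B\subset A$.
\end{proposition}

\begin{proof}
We must show that $g(\Gamma)$ is $T$-invariant, that is, that each $v_i$ is tangent to it. Fix $i$, and set
\[
\Delta':=\Delta-\Delta_i^0,\qquad H:=(g^*\Delta')_{\mathrm{red}}\leq D.
\]
Some prime divisor of $X$ dominates $\Delta_i^0$. It is not a component of $H+\Gamma$, and $\sigma$ has a pole along it, because at its general point $g$ has the local form $(z_1,z_2,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$. As $H+\Gamma\leq D+R$, we deduce from \eqref{eq:one} that
\[
H^0(X,\omega_X(H+\Gamma))=0.
\]
In particular $H^0(A,a_*\omega_X(H))=0$, so $H^1(A,a_*\omega_X(H))=0$ by Theorem~\ref{thm:GV}\eqref{GV1}. Since $\Delta'$ is $\pi$-ample, $g^*\Delta'$ is $a$-nef and $a$-big. Theorem~\ref{thm:vanishing}\eqref{KV} and the Leray spectral sequence then give
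\[
H^1(X,\omega_X(H))=0.
\]
By these two vanishings, the quotient $\cQ:=\omega_X(H+\Gamma)/\omega_X(H)$ has no nonzero global section.

By \eqref{eq:volume}, the form $\iota_{v_i}\sigma_G$ does not involve $\dlog t_i$, so $\theta_{v_i}$ is a section of $\Omega_X^{n-1}(\log H)$. If $z$ is a local equation of $\Gamma$, then $\dlog z\wedge\theta_{v_i}$ is thus a local section of $\omega_X(H+\Gamma)$. Multiplying $z$ by a unit changes it by a section of $\omega_X(H)$. These forms therefore define a global section of $\cQ$, which must be zero. So they have no pole along $\Gamma$, and $v_i$ is tangent to $g(\Gamma)$ by Lemma~\ref{lem:residue}.
\end{proof}

The cover $g$ is thus unramified in the direction of the torus, which allows us to replace the torus by something compact.

\begin{proposition}\label{prop:birational}
The morphism $g$ is birational.
\end{proposition}

\begin{proof}
Let $f\colon N\to G$ be the normalization of $G$ in $\bC(V)$, and let $d$ be its degree. The smooth variety $g^{-1}(G)$ is a resolution of $N$ and contains $V$. This has two consequences. First,
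\begin{equation}\label{eq:resolution}
\oP_2(N')\leq 1\quad\text{for every resolution } N'\to N.
\end{equation}
Second, $\pi_1(N)\to\pi_1(G)$ is surjective. To prove that $d=1$, it is therefore enough to show that $f$ is \'etale.

A ramification divisor of $f$ has a strict transform in $X$ along which $\sigma$ vanishes. By Proposition~\ref{prop:invariant} and purity of the branch locus, $f$ is \'etale over the fiber $G_x$ of $G\to A$ for general $x\in A$.

\smallskip
\emph{Splitting the cover.} Let $m:=d!$, and let $\Phi$ be the kernel of the multiplication map $[m]\colon G\to G$. It is a finite abelian group. Let $\widetilde f\colon\widetilde N\to G$ be the base change of $f$ by $[m]$. Then $\Phi$ acts freely on $\widetilde N$ with quotient $N$. So $\widetilde N$ is normal, and it is connected because $\pi_1(N)\to\pi_1(G)$ is surjective.

The map $[m]\colon G_x\to G_{mx}$ induces multiplication by $m$ on the fundamental groups, both of which are $\bZ^r$. Since the $m$-th power of any permutation of $d$ letters is trivial, $\widetilde f$ has trivial monodromy over a general $G_x$. Hence the general fiber of $\widetilde N\to A$ has $d$ components. Equivalently, the algebraic closure of $\bC(A)$ in $\bC(\widetilde N)$ has degree $d$ over $\bC(A)$.

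Let $\overline Y\to A$ be the normalization of $A$ in this field. The group $\Phi$ acts on $\overline Y$, compatibly with its action on $A$ by translations. The natural equivariant morphism
\begin{equation}\label{eq:split}
\widetilde N\longrightarrow\overline Y\times_AG
\end{equation}
is an isomorphism, as both sides are normal varieties that are finite of degree $d$ over $G$. It now suffices to show that $\overline Y\to A$ is \'etale: then so is $\widetilde f$, and hence so is $f$.

\smallskip
\emph{Replacing the torus.} Let $Y\to\overline Y$ be a $\Phi$-equivariant projective resolution. By \eqref{eq:split}, the free quotient $N':=(Y\times_AG)/\Phi$ is a resolution of $N$. If $s$ is a $\Phi$-invariant section of $\omega_Y^{\otimes2}$, then
\[
s\otimes(\dlog t_1\wedge\dots\wedge\dlog t_r)^{\otimes 2}
\]
is a $\Phi$-invariant bicanonical form on $Y\times_AG$. It is logarithmic, as one sees on the good compactification $Y\times_AZ$, so it descends to a logarithmic form on $N'$. Thus \eqref{eq:resolution} gives
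\[
\dim H^0(Y,\omega_Y^{\otimes2})^\Phi\leq1.
\]

Embed $\Phi$ as a subgroup of an abelian variety $E$, and consider the quotients by the free diagonal actions:
\[
W:=(Y\times E)/\Phi\ \longrightarrow\ \overline W:=(\overline Y\times E)/\Phi\ \longrightarrow\ A':=(A\times E)/\Phi.
\]
Here $W$ is smooth and projective, $A'$ is an abelian variety, and $\overline W$ is the normalization of $A'$ in the finite extension $\bC(W)$ of $\bC(A')$. In particular, $W$ has maximal Albanese dimension. Translations preserve the volume form of $E$, so
\[
P_2(W)=\dim H^0(Y,\omega_Y^{\otimes2})^\Phi\leq1.
\]
By Lemma~\ref{lem:dominant} and Theorem~\ref{thm:CH}, $W$ is birational to an abelian variety. A dominant, generically finite rational map between abelian varieties is a translate of an isogeny, so $\overline W\to A'$ is \'etale. Its base change to $A\times E$ is $\overline Y\times E\to A\times E$. Hence $\overline Y\to A$ is \'etale.
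\end{proof}

It remains to see that $V$ does not miss a divisor of $G$. The model is an elliptic curve minus its origin, which carries the logarithmic bicanonical forms $dz^{2}$ and $\wp(z)\,dz^{2}$.

\begin{proposition}\label{prop:wp}
The closed subset $g(D)\cap G$ of $G$ has codimension at least $2$.
\end{proposition}

\begin{proof}
Suppose that a component $\Gamma$ of $D$ maps onto a divisor not contained in $\Delta$. Then $\sigma$ has no pole along $\Gamma$, so $\Gamma$ is a component of $R$. By Proposition~\ref{prop:invariant}, $g(\Gamma)=\pi^{-1}(B)$ for a prime divisor $B\subset A$.

Let $\vartheta$ be a theta function with divisor $B$. This is a holomorphic function on the universal cover of $A$, which each period multiplies by the exponential of an affine function. Choose an invariant vector field $v$ on $G$ whose projection $u$ to $A$ is not tangent to $B$, and set
\[
\zeta:=u(\vartheta)/\vartheta,\qquad\wp:=u(\zeta).
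\]
Periods change $\zeta$ by constants, so $\wp$ is a rational function on $A$. It is regular outside $B$ and has a double pole along $B$. We will show that $\wp\,\sigma^2$ is a section of $\omega_X(D)^{\otimes2}$ (we omit pullbacks of functions from the notation). Since $\wp$ is not constant, this contradicts $\oP_2(V)=1$.

For a local meromorphic function $\psi$ on $A$, we have $d\psi\wedge\theta_v=u(\psi)\,\sigma$. Hence, locally in the analytic topology,
\begin{equation}\label{eq:wp}
\wp\,\sigma^2=(\dlog\vartheta\wedge\theta_v)\cdot(\dlog\zeta\wedge\theta_v).
\end{equation}
Let $F\subset X$ be a prime divisor. If $a(F)\not\subseteq B$, then $\wp$ is regular along $F$ and there is nothing to check. So assume that $a(F)\subseteq B$. Near a general point of $F$, with local equation $z$, each of $\dlog\vartheta$ and $\dlog\zeta$ is an integer multiple of $\dlog z$ plus a holomorphic form.

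If $F\subseteq D$, both factors in \eqref{eq:wp} are wedge products of logarithmic forms, hence local sections of $\omega_X(D)$. If $F\not\subseteq D$, then $F\neq\Gamma$ while $g(F)\subseteq g(\Gamma)$. As $g$ is birational, $F$ is $g$-exceptional, and both factors are holomorphic along $F$ by Lemma~\ref{lem:residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:birational}, $g$ is an isomorphism over the complement of a closed subset $\Sigma\subset Z$ of codimension at least $2$. Then $a_V$ is an isomorphism over $G\setminus(\Sigma\cup g(D))$, and we conclude by Proposition~\ref{prop:wp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We have $\oP_2(\bG_m^n)=1$, since the logarithmic canonical bundle of $(\bP^1)^n$ is trivial. Conversely, suppose that $\oP_2(V)=1$. By Theorem~\ref{thmA}, the rational inverse of $a_V$ is defined outside a subset of codimension at least $2$. As $G$ is normal and $V$ is affine, it extends to a morphism $G\to V$. So $V\cong G$, and an affine semi-abelian variety is a torus.
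\end{proof}

\section{Torus part of dimension at most 1}\label{sec:largeq}

To deduce Theorem~\ref{thmC} from Theorem~\ref{thmA}, we need a lower bound on $\dim a_V(V)$. In this section, $V$ is any smooth variety with $\oP_1(V)=\oP_2(V)=1$. We use the notation of Section~\ref{sec:setup}, set $q:=q(X)=\dim A$, and let
\[
X\xrightarrow{\ h\ }Y\longrightarrow A
\]
be the Stein factorization of $a$.

\begin{lemma}\label{lem:top}
We have $H^q(Y,h_*\omega_X(D))\neq0$. In particular, $\dim Y=q$ and $a$ is surjective.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:GV}\eqref{GV2} with $H=D$. The origin lies in $S^0$, and since $Y\to A$ is finite, it is enough to show that it is an isolated point. If it is not, $S^0$ contains an abelian subvariety of positive dimension. For each $\alpha$ in this subvariety, pick a divisor $E_\alpha\in|K_X+D+a^*\alpha|$. These divisors are pairwise distinct, because $a^*$ is injective on $\Pic^0(A)$. But $E_\alpha+E_{-\alpha}$ is always the unique member of $|2(K_X+D)|$, which has only finitely many effective subdivisors. This is a contradiction.
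\end{proof}

\begin{proposition}\label{prop:onto}
The set $h(V)$ contains the general point of every prime divisor of $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:top} and duality on the normal projective variety $Y$, there is a nonzero morphism $\lambda\colon h_*\omega_X(D)\to\omega_Y$. It is nonzero at the generic point, because $\omega_Y$ is torsion-free.

Suppose that the constructible set $h(V)$ misses the general point of a prime divisor. Let $C\subseteq Y$ be the intersection of $q-1$ general members of a very ample linear system. By Bertini's theorem, $C$ is a smooth curve in the smooth locus of $Y$, the variety $X_C:=h^{-1}(C)$ is smooth, and $D_C:=D|_{X_C}$ is a reduced snc divisor. Moreover, $C$ contains a point $y\notin h(V)$. Then $h^{-1}(y)\subseteq D_C$, and Theorem~\ref{thm:vanishing}\eqref{AF} gives
\[
H^1(C,h_*\omega_{X_C}(D_C))=0.
\]

On the other hand, the direct image of a line bundle commutes with restriction to a general hyperplane section, since the latter contains no associated point of the first higher direct image. By adjunction on $X$ and on $Y$, the morphism $\lambda$ therefore induces a nonzero morphism $h_*\omega_{X_C}(D_C)\to\omega_C$. By Serre duality on $C$, this contradicts the vanishing above.
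\end{proof}

\begin{proposition}\label{prop:bound}
If $\oq(V)>q$, then $\dim a_V(V)>q$.
\end{proposition}

\begin{proof}
As $a$ is surjective, $\dim a_V(V)\geq q$. Suppose that equality holds. Let $U\subseteq A$ be an open subset over which $G$ is trivial, with fiber coordinates $t_1,\dots,t_r$, and let $Y_U\subseteq Y$ be its preimage. The functions $a_V^*t_i$ are then algebraic over $\bC(A)$, so they belong to $\bC(Y)$. They are invertible on $V\cap a^{-1}(U)$, so by Proposition~\ref{prop:onto} they have no zero or pole along any prime divisor of $Y_U$. Since $Y$ is normal, they are invertible on $Y_U$, and hence on $a^{-1}(U)$.

Such open sets $U$ cover $A$, so $g(X)\subseteq G$. Every logarithmic $1$-form on $V$ is pulled back from $G$, and is therefore holomorphic on $X$. This gives $\oq(V)=q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The irregularity is a birational invariant, so we may take $X$ as in Section~\ref{sec:setup}. We have $n-1\leq q\leq\oq(V)=n$. Then $\dim a_V(V)=n$, by Lemma~\ref{lem:top} if $q=n$ and by Proposition~\ref{prop:bound} if $q=n-1$. So $V$ has maximal Albanese dimension, and Theorem~\ref{thmA} applies.
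\end{proof}

\end{document}
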